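# The query complexity of discriminating two quantum channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, how many queries are needed to distinguish two arbitrary finite-dimensional quantum channels with bounded error. The answer is $\Theta(1/\delta)$, where $\delta$ is the value of a semidefinite program built from one Stinespring isometry of each channel. The upper bound uses parallel queries. The lower bound holds for adaptive strategies and for strategies with indefinite causal order, so these save at most a constant factor. The result extends to convex composite hypotheses. We also determine the optimal Bures distance and Fisher information, up to universal constants, for every finite number of queries. The proofs compare Stinespring isometries by transport on the environment and convert the obstruction to transport into an entangled probe by a contour shift.

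## 1. Introduction

### 1.1 The problem

All Hilbert spaces are finite-dimensional. A black box implements one of two known channels $\Phi_0,\Phi_1:L(A)\to L(B)$, each with prior probability $1/2$. There are three nested classes of $n$-query testers.

* A **parallel** tester applies $\Phi_i^{\otimes n}$ to part of an entangled state and then measures.
* An **adaptive** tester may apply arbitrary channels, with quantum memory, between queries.
* A **general** tester is a finite family $(\mathcal T_x)$ of linear functionals on maps $L(A^{\otimes n})\to L(B^{\otimes n})$. Each $\mathcal T_x$ is nonnegative on completely positive maps, and $\Omega=\sum_x\mathcal T_x$ satisfies $\Omega(\Psi_1\otimes\dots\otimes\Psi_n)=1$ for all channels $\Psi_j$. We call $\Omega$ an *$n$-slot process*. This class includes indefinite causal order [BMQ].

A tester produces the outcome distribution $p_i(x)=\mathcal T_x(\Phi_i^{\otimes n})$. For $c\in\{\mathrm{par},\mathrm{ad},\mathrm{gen}\}$, let $N^c_\varepsilon$ be the least number of queries with which a tester of class $c$ has error probability at most $\varepsilon$. Put
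$$F_n^c=\inf\sum_x\sqrt{p_0(x)p_1(x)},$$
where the infimum is over $n$-query testers of class $c$. Then $2(1-F_n^c)$ is the optimal squared Bures distance.

The problem is to determine $N^c_\varepsilon$ for fixed $\varepsilon$, up to constants that do not depend on the channels.

### 1.2 Previous results

The answer is known for states [Ch], for unitary channels [Ac, KKLT], and for classical and classical–quantum channels [NW].

For general channels, Nuradha and Wilde [NW] give a lower bound from the geometric channel fidelity and an upper bound from product probes. These bounds do not match. For the unitaries $1$ and $e^{i\theta Z}$ they have orders $1$ and $\theta^{-2}$, while the truth is $\theta^{-1}$. Lower bounds based on Stinespring isometries follow from work of Yuan and Fung [YF], Ito and Mori [IM], and Huang, Meyer, Nuradha and Wilde [HMNW]. To my knowledge, no matching upper bound was known for general channels, nor was it known whether $N_\varepsilon^{\rm par}/N_\varepsilon^{\rm ad}$ is bounded.

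Adaptivity does help. It can make zero error possible [HHLW], and it can improve the Chernoff exponent [SHW]. Zero-error discrimination [DFY, Par] and the asymptotic Stein exponent [FFRS, Ste] have been characterized, but neither determines the bounded-error query complexity.

In metrology, the Fisher information bound of Fujiwara and Imai [FI] is attained as $n\to\infty$ for each fixed channel family (Zhou and Jiang [ZJ]). In that limit there is no advantage from adaptivity (Kurdziałek et al. [KGAD]) or from indefinite causal order (Wei, Li and Pang [WLP]). These are statements about a fixed family, and they give no bound uniform over channels at finite $n$.

### 1.3 New results

Choose isometries $V_i:A\to B\otimes E$ with $\Phi_i(X)=\operatorname{Tr}_E V_iXV_i^*$. Define
$$\mathcal K=\{V_0^*(1_B\otimes W)V_1:\ \|W\|\le1\},\qquad \delta=\delta(\Phi_0,\Phi_1)=\min_{M\in\mathcal K}\|1-M\|,$$
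where $\|\cdot\|$ is the operator norm. Computing $\delta$ is a semidefinite program of size polynomial in $\dim A$ and $\dim B$. We write $\operatorname{Re}M=(M+M^*)/2$ and $\operatorname{Im}M=(M-M^*)/2i$.

**Theorem 1 (query complexity).** For all distinct channels $\Phi_0,\Phi_1$ and all $0<\varepsilon<1/2$,
$$\frac{\ln\big(2-2\sqrt{\varepsilon(1-\varepsilon)}\big)}{\delta}\le N^{\rm gen}_\varepsilon\le N^{\rm ad}_\varepsilon\le N^{\rm par}_\varepsilon\le\frac8\delta\Big\lceil\ln\frac1{2\varepsilon}\Big\rceil. \tag{1}$$

For example, at $\varepsilon=1/10$ all three complexities lie between $1/(3\delta)$ and $16/\delta$. As $\varepsilon\to0$, parallelization costs a factor $O(\log(1/\varepsilon))$. Section 5 shows that this order is optimal.

**Theorem 2 (every number of queries).** Let
$$Q_n=\min_{M\in\mathcal K}\big(2n\|1-\operatorname{Re}M\|+n^2\|1-M\|^2\big).$$
For all channels and all $n\ge1$,
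$$\tfrac1{25}\min\{1,Q_n\}\le 1-F_n^{\rm par}\le1-F_n^{\rm gen}\le4\min\{1,Q_n\}.$$

The inequality $2(1-F_n^{\rm par})\le Q_n$ is due to Yuan and Fung [YF]. Theorem 2 shows that it is always tight up to a universal constant, once truncated at the trivial bound.

**Theorem 3 (convex hypotheses).** Let $\mathcal C_0,\mathcal C_1$ be disjoint nonempty compact convex sets of channels. Under hypothesis $i$, the queries are answered by arbitrary $\Psi_1,\dots,\Psi_n\in\mathcal C_i$. Define the error as the mean of the two worst-case error probabilities. Then (1) holds with
$$\delta=\min\{\delta(\Phi_0,\Phi_1):\Phi_0\in\mathcal C_0,\ \Phi_1\in\mathcal C_1\}.$$
It also holds under the promise $\Psi_1=\dots=\Psi_n$.

For the last theorem, let $s\mapsto V_s$ be a $C^1$ family of Stinespring isometries, with channels $\Phi_s$. Assume that $V_0$ is minimal, meaning that $(1\otimes C)V_0=0$ implies $C=0$. For Hermitian $h\in L(E)$, define at $s=0$
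$$\nabla^hV=\partial_sV+i(1\otimes h)V,\qquad \alpha_h=(\nabla^hV)^*\nabla^hV,\qquad\beta_h=V^*\nabla^hV.$$
Let $J_n^c$ be the supremum, over $n$-query testers of class $c$, of the Fisher information of the outcome at $s=0$.

**Theorem 4 (finite-query metrology).** Put $\mu_n=\inf_h\max\{n\|\alpha_h\|,\,n^2\|\beta_h\|^2\}$. For every $n\ge 1$,
$$\mu_n\le J_n^{\rm par}\le J_n^{\rm ad}\le J_n^{\rm gen}\le16\mu_n.$$

The first inequality is new, and the last follows from [WLP].

### 1.4 Method

Beggs [Be] studies a path of positive maps by writing it in KSGNS form and transporting the KSGNS vector with a bimodule connection. In his commutative example, compatibility with the inner product fixes the real part of the zeroth-order term of the connection. The imaginary part is a gauge choice.

Channels admit a similar description. The space $L(A,B\otimes E)$ is a Hilbert $L(B)$-$L(A)$-bimodule with inner product $\langle U,V\rangle=U^*V$, and $\Phi_i^*(y)=\langle V_i,yV_i\rangle$. Its bimodule maps are the operators $1\otimes W$, and the $\nabla^h$ are the bimodule connections that preserve the inner product. Thus $\mathcal K$ is the set of overlaps of $V_0$ with a contractive transport of $V_1$. The set $\mathcal K$ appears in [KSW], and the gauge freedom $h$ appears in [FI].

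Since the inner product is now operator-valued, the imaginary part of an overlap cannot in general be gauged away. The main new step, Lemma 5, shows that every obstruction to transport, real or imaginary, can be detected by parallel queries.

## 2. Preliminaries

Let $f(P,Q)=\|\sqrt P\sqrt Q\|_1$ for $P,Q\ge0$. This fidelity is multiplicative on tensor products. We use four standard facts [Wa, Ch. 3].

* **(F1, Uhlmann)** For vectors $\xi_0,\xi_1\in Y\otimes E$, the fidelity of their marginals on $Y$ is $\big\|\operatorname{Tr}_Y|\xi_1\rangle\langle\xi_0|\big\|_1$.
* **(F2, Fuchs–Caves)** For two states, $f$ is the minimum of $\sum_x\sqrt{p_0(x)p_1(x)}$ over measurements.
* **(F3, Helstrom, Fuchs–van de Graaf)** The least error probability $p$ for two equiprobable states satisfies $2p\le f\le2\sqrt{p(1-p)}$.
* **(F4, Alberti)** $f(P,Q)=\inf_{G>0}\frac12(\operatorname{Tr}GP+\operatorname{Tr}G^{-1}Q)$.

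We omit identity tensor factors. For a vector $\psi\in A\otimes R$, we write $\Phi(\psi)$ for $(\Phi\otimes\mathrm{id})(|\psi\rangle\langle\psi|)$.

The set $\mathcal K$ is compact, convex and invariant under multiplication by phases, and it consists of contractions. Its support function is the seminorm
$$u_{\Phi_0,\Phi_1}(X)=\max_{M\in\mathcal K}\operatorname{Re}\operatorname{Tr}MX=\|\operatorname{Tr}_BV_1XV_0^*\|_1.$$
Every $X\in L(A)$ has the form $\operatorname{Tr}_R|\psi_1\rangle\langle\psi_0|$, with vectors that need not be normalized. By (F1),
$$u_{\Phi_0,\Phi_1}(X)=f\big(\Phi_0(\psi_0),\Phi_1(\psi_1)\big). \tag{2}$$
In particular, $\mathcal K$ does not depend on the chosen dilations.

A parallel probe may be assumed pure. Hence (F2) and (2) give
$$F_n^{\rm par}=\min_\omega u_{\Phi_0^{\otimes n},\Phi_1^{\otimes n}}(\omega), \tag{3}$$
where $\omega$ ranges over states on $A^{\otimes n}$.

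Each $M=V_0^*WV_1\in\mathcal K$ equals $U_0^*U_1$ for the isometries
$$U_0=V_0\oplus0,\qquad U_1=WV_1\oplus(1-W^*W)^{1/2}V_1. \tag{4}$$
These are Stinespring isometries of $\Phi_0$ and $\Phi_1$ with environment $E\oplus E$. If $M=1$ then $U_0=U_1$, so $\delta>0$ for distinct channels. Also $\delta\le1$, since $0\in\mathcal K$.

## 3. Constructing the probe

We state the main lemma abstractly so that it also covers convex hypotheses.

**Lemma 5.** Let $\mathcal K\subset L(A)$ be a nonempty compact convex set of contractions that is invariant under phases. Let $u(X)=\max_{M\in\mathcal K}\operatorname{Re}\operatorname{Tr}MX$. For $\tau>0$ put
$$\delta_\tau=\min_{M\in\mathcal K}\max\{\|1-\operatorname{Re}M\|,\ \tau\|\operatorname{Im}M\|\}\in[0,1].$$
There are states $\sigma_0,\sigma_1$ on $A$ with the following property. For $n\geq1$, define the state
$$\omega_n=\int_0^1\big((1-t)\sigma_0+t\sigma_1\big)^{\otimes n}\,dt.$$
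If $v$ is a seminorm on $L(A)^{\otimes n}$ with $v(X^{\otimes n})\le u(X)^n$ for all $X\in L(A)$, then
$$v(\omega_n)\le\sqrt{1+\tau^2}\int_0^1(1-t\delta_\tau)^n\,dt. \tag{5}$$

**Proof.** The hypotheses make $u$ a complex seminorm with $u\le\|\cdot\|_1$.

*Step 1: duality.* For each $M$,
$$\max\{\|1-\operatorname{Re}M\|,\tau\|\operatorname{Im}M\|\}=\max_{G,H}\big[\operatorname{Tr}G-\operatorname{Re}\operatorname{Tr}M(G+i\tau H)\big],$$
where $G,H$ are Hermitian and $\|G\|_1+\|H\|_1\le1$. The bracket is affine in $M$ and linear in $(G,H)$, and both domains are compact and convex. By the minimax theorem, some such pair satisfies
$$u(G+i\tau H)=\operatorname{Tr}G-\delta_\tau.$$
Choose a state $\rho\ge|G|+|H|$. Then $\rho-G\ge0$, so
$$u(\rho+i\tau H)\le u(G+i\tau H)+\operatorname{Tr}(\rho-G)=1-\delta_\tau. \tag{6}$$

*Step 2: a complex line through two states.* Since $\rho\pm H\ge0$, there are states $\sigma_0,\sigma_1$ and $p\in[0,1]$ with
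$$\tfrac12(\rho+H)=p\sigma_1,\qquad\tfrac12(\rho-H)=(1-p)\sigma_0.$$
For $\zeta\in\mathbb C$, write $\sigma_\zeta=(1-\zeta)\sigma_0+\zeta\sigma_1$. Put
$$\kappa=1+i\tau(2p-1),\qquad z=\frac{(1+i\tau)p}{\kappa},\qquad\text{so that}\qquad 1-z=\frac{(1-i\tau)(1-p)}{\kappa}.$$
Then
$$\rho+i\tau H=(1+i\tau)p\sigma_1+(1-i\tau)(1-p)\sigma_0=\kappa\sigma_z.$$
Using $|\kappa|\ge1$ and (6), we obtain
$$u(\sigma_z)\le1-\delta_\tau,\qquad|z|+|1-z|\le\sqrt{1+\tau^2}. \tag{7}$$

*Step 3: shifting the contour.* The map $\zeta\mapsto\sigma_\zeta^{\otimes n}$ is a polynomial. Its integral over $[0,1]$ therefore equals its integral along the two segments $0\to z\to1$:
$$\omega_n=z\int_0^1\big((1-t)\sigma_0+t\sigma_z\big)^{\otimes n}dt+(1-z)\int_0^1\big((1-t)\sigma_1+t\sigma_z\big)^{\otimes n}dt.$$
For $j=0,1$, convexity of $u$ and (7) give
$$u\big((1-t)\sigma_j+t\sigma_z\big)\le(1-t)+t(1-\delta_\tau)=1-t\delta_\tau.$$
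Apply $v$ to the formula for $\omega_n$. The triangle inequality, the hypothesis on $v$ and the second part of (7) give (5). ∎

We record two consequences. First take $\tau=1$, and suppose $\delta=\min_{\mathcal K}\|1-M\|>0$. We have $\delta\le2\delta_1$, and the integral in (5) is at most $1/((n+1)\delta_1)$. Hence
$$v(\omega_n)\le\frac{2\sqrt2}{(n+1)\delta}. \tag{8}$$

Second, put $x=n\delta_\tau$. For $x>0$ the integral in (5) is at most $(1-e^{-x})/x$. This is at most $1/(1+x/2)$, because $\tanh(x/2)\le x/2$. For a pair of channels, the seminorm $v=u_{\Phi_0^{\otimes n},\Phi_1^{\otimes n}}$ satisfies $v(X^{\otimes n})=u(X)^n$, by multiplicativity of the trace norm. So (3) gives
$$F_n^{\rm par}\le\frac{\sqrt{1+\tau^2}}{1+n\delta_\tau/2}\qquad\text{for all }\tau>0. \tag{9}$$

The probe is explicit. It is a purification of $\omega_n$, and $\sigma_0,\sigma_1$ are read off from a dual optimal solution of the semidefinite program for $\delta_\tau$.

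## 4. A converse for general testers

**Proposition 6.** Let $M\in\mathcal K$, and put $a=\|1-\operatorname{Re}M\|$ and $b=\|1-M\|$. Then
$$1-F_n^{\rm gen}\le(1+b)^n-1\qquad\text{and}\qquad1-F_n^{\rm gen}\le2na+4n^2b^2.$$

**Proof.** Fix a general tester $(\mathcal T_x)$ with process $\Omega$.

*Step 1: positivity.* For operators $\xi,\eta:A^{\otimes n}\to B^{\otimes n}\otimes E'$, define the map
$$[\xi,\eta](X)=\operatorname{Tr}_{E'}\eta X\xi^*.$$
The map $[\xi,\xi]$ is completely positive. Hence $\mathcal T_x([\xi,\eta])$ and $(\xi,\eta)_\Omega:=\Omega([\xi,\eta])$ are positive semidefinite sesquilinear forms, and both obey the Cauchy–Schwarz inequality. Write $\|\xi\|_\Omega^2=(\xi,\xi)_\Omega$.

For $C\in L(E')$ we have $[\xi,C\eta]=[C^*\xi,\eta]$. Applying this to the square root of $\|C\|^2-C^*C$ gives
$$\|C\xi\|_\Omega\le\|C\|\,\|\xi\|_\Omega.$$
If $\xi$ is a tensor product of $n$ isometries, one for each slot, then $\|\xi\|_\Omega=1$.

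Take $U_0,U_1$ as in (4), and let $\Lambda=[U_0,U_1]$, a map on one slot. Cauchy–Schwarz gives $|\mathcal T_x(\Lambda^{\otimes n})|\le\sqrt{p_0(x)p_1(x)}$. Therefore
$$\sum_x\sqrt{p_0(x)p_1(x)}\ge|\Omega(\Lambda^{\otimes n})|,$$
and it suffices to bound $1-\operatorname{Re}\Omega(\Lambda^{\otimes n})$.

*Step 2: completing $\Lambda$ to a trace-preserving map.* Every trace-preserving linear map is a complex affine combination of channels. To see this, write it as $\Delta+\Theta_1+i\Theta_2$. Here $\Delta$ is the completely depolarizing channel, and each $\Theta_k$ preserves Hermiticity and has traceless outputs. The Choi matrix of $\Delta$ is positive definite, so $\Delta+t\Theta_k$ is a channel for small real $t$. By multilinearity, $\Omega$ therefore equals $1$ on every tensor product of trace-preserving linear maps.

Fix a unit vector $|0\rangle\in B$. Let $S:A\to B\otimes A$ be the isometry $S\psi=|0\rangle\otimes\psi$, whose environment is a copy of $A$. For $D\in L(A)$ acting on that environment, put
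$$R_D=[S,DS],\qquad\text{so that}\qquad R_D(X)=\operatorname{Tr}(DX)\,|0\rangle\langle0|.$$
Since $\operatorname{Tr}\Lambda(X)=\operatorname{Tr}MX$, the map $\Lambda+R_{1-M}$ preserves the trace. Thus
$$1=\Omega\big((\Lambda+R_{1-M})^{\otimes n}\big). \tag{10}$$
Expand the tensor power. A term with $k$ factors $R_{1-M}$ has the form $(\xi_0,C\xi_1)_\Omega$, where the $\xi_i$ are tensor products of isometries and $\|C\|=b^k$. By Step 1 its modulus is at most $b^k$. Hence
$$|1-\Omega(\Lambda^{\otimes n})|\le(1+b)^n-1,$$
which proves the first bound.

*Step 3: the second bound.* Put $c_n=2na+4n^2b^2$. We show by induction that
$$1-\operatorname{Re}\Omega(\Lambda^{\otimes n})\le c_n$$
for every $n$-slot process. The case $n=0$ is trivial. If $nb>1$, the claim holds because the left side is at most $2$. So assume $nb\le1$.

The terms of (10) with at least two factors $R_{1-M}$ have total modulus at most
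$$(1+b)^n-1-nb\le e^{nb}-1-nb\le n^2b^2.$$
The term with a single such factor, in slot $j$, equals $(\xi_0,(1-M)\xi_1)_\Omega$. Here
$$\xi_i=U_i^{\otimes(j-1)}\otimes S\otimes U_i^{\otimes(n-j)},$$
and $M$ acts on the environment of $S$. The number $(\xi_0,(\operatorname{Im}M)\xi_0)_\Omega$ is real, and $\|\operatorname{Im}M\|\le b$. Therefore
$$\begin{aligned}\operatorname{Re}(\xi_0,(1-M)\xi_1)_\Omega&=\operatorname{Re}(\xi_0,(1-\operatorname{Re}M)\xi_1)_\Omega+\operatorname{Im}(\xi_0,(\operatorname{Im}M)(\xi_1-\xi_0))_\Omega\\&\le a+b\|\xi_1-\xi_0\|_\Omega.\end{aligned}$$
Inserting the channel $R_1$ into slot $j$ of $\Omega$ gives an $(n-1)$-slot process $\Omega'$. By induction,
$$\|\xi_1-\xi_0\|_\Omega^2=2-2\operatorname{Re}\Omega'(\Lambda^{\otimes(n-1)})\le2c_{n-1}\le2c_n.$$
Sum over $j$ and use $nb\sqrt{2c_n}\le n^2b^2+c_n/2$. This gives
$$1-\operatorname{Re}\Omega(\Lambda^{\otimes n})\le na+nb\sqrt{2c_n}+n^2b^2\le na+2n^2b^2+\tfrac12c_n=c_n.\qquad∎$$

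## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Suppose an $n$-query general tester has error at most $\varepsilon$. Apply (F3) to its outcome distributions, and apply Proposition 6 with $b=\delta$. We get
$$2\sqrt{\varepsilon(1-\varepsilon)}\ge F_n^{\rm gen}\ge2-(1+\delta)^n\ge2-e^{n\delta}.$$
This is the lower bound.

For the upper bound, let $m=\lfloor8/\delta\rfloor$ and $k=\lceil\ln(1/(2\varepsilon))\rceil$. By (8) and (2), a purification of $\omega_m$ gives two outputs with fidelity at most $\sqrt2/4<1/e$. Using $k$ copies of this probe in parallel gives fidelity at most $e^{-k}\le2\varepsilon$. By (F3), the error is at most $\varepsilon$. The number of queries is $mk\le 8k/\delta$. ∎

**Proof of Theorem 2.** The last inequality follows from Proposition 6, and the middle one from inclusion of the classes. Equal channels have $Q_n=0$, so assume the channels are distinct. Then $g=1-F_n^{\rm par}$ is positive.

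The first inequality is trivial if $g>1/25$. Otherwise, take $\tau=\sqrt g$ in (9). Since $\sqrt{1+g}\le1+g/2$,
$$n\delta_\tau\le2\Big(\frac{1+g/2}{1-g}-1\Big)=\frac{3g}{1-g}\le\frac{25}8g.$$
A minimizer $M$ for $\delta_\tau$ therefore satisfies
$$n\|1-\operatorname{Re}M\|\le\tfrac{25}8g,\qquad n\|1-M\|\le\tfrac{25}8(g+\sqrt g)\le\tfrac{15}4\sqrt g.$$
Hence $Q_n\le(\frac{25}4+\frac{225}{16})g\le25g$. ∎

**Known cases.** For channels that prepare states $\rho_0,\rho_1$, one has $\delta=1-f(\rho_0,\rho_1)$. For the qubit unitaries $1$ and $e^{i\theta Z}$ with $0<\theta\le\pi/2$, one has $\mathcal K=\{we^{i\theta Z}:|w|\le1\}$ and $\delta=\sin\theta$. Theorem 1 recovers the known orders in both cases.

**The logarithmic overhead is necessary.** We use a version of the example of [HHLW], whose error exponent is studied in [SHW]. Let $A=\mathbb C^3$, let $B=\operatorname{span}\{|0\rangle,|1\rangle\}\subset A$, and let $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. Take the Kraus operators
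$$\begin{aligned}\Phi_0:&\quad|0\rangle\langle2|,\quad|0\rangle\langle0|,\quad\tfrac1{\sqrt2}|0\rangle\langle1|,\quad\tfrac1{\sqrt2}|1\rangle\langle1|;\\ \Phi_1:&\quad|+\rangle\langle2|,\quad|1\rangle\langle+|,\quad\tfrac1{\sqrt2}|0\rangle\langle-|,\quad\tfrac1{\sqrt2}|1\rangle\langle-|.\end{aligned}$$
Applying $\Phi_i$ twice to $|2\rangle$ gives $|i\rangle$. So $N^{\rm ad}_\varepsilon\le2$ for every $\varepsilon$.

The span of $\mathcal K$ is spanned by the products $K^*L$, where $K$ is a Kraus operator of $\Phi_0$ and $L$ is one of $\Phi_1$. It contains $|2\rangle\langle2|$, $|0\rangle\langle-|$, $|1\rangle\langle-|$ and $|1\rangle\langle+|$. It therefore contains the positive definite operator $|2\rangle\langle2|+|1\rangle\langle1|+|-\rangle\langle-|$.

So some $M\in\mathcal K$ satisfies $M\ge\lambda1$ with $\lambda>0$. Using $M^{\otimes n}$ in (3) gives $F_n^{\rm par}\ge\lambda^n$. By (F3), $N_\varepsilon^{\rm par}$ grows at least as a constant times $\log(1/\varepsilon)$.

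## 6. Proof of Theorem 3

For the lower bound, apply Theorem 1 to a pair that minimizes $\delta(\Phi_0,\Phi_1)$.

For the upper bound, let $\mathcal K$ now be the union of the sets $\mathcal K(\Phi_0,\Phi_1)$ over $\Phi_i\in\mathcal C_i$. It consists of contractions and is invariant under phases. It is compact, being a continuous image of a compact set of triples $(V_0,V_1,W)$ with $\dim E=\dim A\dim B$. In particular, the minimum defining $\delta$ is attained and positive.

The set $\mathcal K$ is also convex. If $U_0^*U_1$ and $U_0'^*U_1'$ are written as in (4), then the isometries $\sqrt t\,U_i\oplus\sqrt{1-t}\,U_i'$ dilate channels in $\mathcal C_i$. Their overlap is $tU_0^*U_1+(1-t)U_0'^*U_1'$.

The support function of $\mathcal K$ is $u=\max_{\Phi_i\in\mathcal C_i} u_{\Phi_0,\Phi_1}$. Define
$$\mathcal C_i^{(n)}=\operatorname{conv}\{\Psi_1\otimes\dots\otimes\Psi_n:\Psi_j\in\mathcal C_i\},\qquad v_n=\max_{\Theta_i\in\mathcal C_i^{(n)}}u_{\Theta_0,\Theta_1}.$$
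Each $v_n$ is a seminorm. We claim that
$$v_n(X^{\otimes n})\le u(X)^n\qquad\text{for all }X\in L(A). \tag{11}$$

The proof follows the classical tensorization argument of Le Cam and Birgé [LC]. Write $X=\operatorname{Tr}_R|\psi_1\rangle\langle\psi_0|$ and fix $\eta>0$. The function
$$\tfrac12\big(\operatorname{Tr}G\Phi_0(\psi_0)+\operatorname{Tr}G^{-1}\Phi_1(\psi_1)\big)$$
is convex in $G>0$ and affine on the compact convex set $\mathcal C_0\times\mathcal C_1$. By (2), (F4) and Sion's minimax theorem, a single $G>0$ satisfies $\frac12(s_0+s_1)\le u(X)+\eta$, where
$$s_0=\max_{\Phi\in\mathcal C_0}\operatorname{Tr}G\Phi(\psi_0),\qquad s_1=\max_{\Phi\in\mathcal C_1}\operatorname{Tr}G^{-1}\Phi(\psi_1).$$
For $\Theta_i\in\mathcal C_i^{(n)}$, use $tG^{\otimes n}$ in (F4) and optimize over $t>0$. This gives
$$f\big(\Theta_0(\psi_0^{\otimes n}),\Theta_1(\psi_1^{\otimes n})\big)\le\inf_{t>0}\tfrac12(ts_0^n+t^{-1}s_1^n)=(s_0s_1)^{n/2}\le(u(X)+\eta)^n.$$
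Letting $\eta\to0$ proves (11).

Take $m$ and $k$ as in the proof of Theorem 1. By (11), Lemma 5 applies, and (8) gives $v_m(\omega_m)\le1/e$. Now apply (11) with the sets $\mathcal C_i^{(m)}$ in place of $\mathcal C_i$. This gives $v_{mk}(\omega_m^{\otimes k})\le e^{-k}\le2\varepsilon$.

Let $\psi$ purify $\omega_m^{\otimes k}$. By the minimax theorem and (F3),
$$\min_{0\le P\le1}\ \max_{\Theta_i\in\mathcal C_i^{(mk)}}\tfrac12\big[\operatorname{Tr}(1-P)\Theta_0(\psi)+\operatorname{Tr}P\,\Theta_1(\psi)\big]\le\tfrac12v_{mk}(\omega_m^{\otimes k})\le\varepsilon.$$
So one parallel tester works for all allowed sequences of channels. ∎

## 7. Proof of Theorem 4

We use two known results. The formula of Fujiwara and Imai [FI], applied to $\Phi_s^{\otimes n}$, states that
$$J_n^{\rm par}=4\min_H\big\|(\partial_s+iH)V_s^{\otimes n}\big|_{s=0}\big\|^2, \tag{12}$$
where $H$ ranges over Hermitian operators on $E^{\otimes n}$. Theorem 3 of [WLP] states that, for every $h$,
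$$J_n^{\rm gen}\le4\Big(n\|\beta_h\|+\sqrt{n\|\alpha_h-\beta_h^*\beta_h\|}\Big)^2.$$
Since $0\le\alpha_h-\beta_h^*\beta_h\le\alpha_h$, this gives $J_n^{\rm gen}\le16\mu_n$.

It remains to prove $\mu_n\le J_n^{\rm par}$. We do so by differentiating the transport maps that (9) provides.

Fix $\lambda>0$ with $4\lambda^2>J_n^{\rm par}$, and let $H$ attain the minimum in (12). Let $F(s)$ be the value of $F_n^{\rm par}$ for the pair $\Phi_0,\Phi_s$. Use the contraction $e^{isH}$ in (3). For small $s>0$,
$$2(1-F(s))\le\|e^{isH}V_s^{\otimes n}-V_0^{\otimes n}\|^2\le\lambda^2s^2.$$
Inequality (9) with $\tau=\lambda s$ then gives $n\delta_\tau\le2\lambda^2s^2+o(s^2)$. So there are contractions $W_s$ on $E$ such that $M_s=V_0^*W_sV_s$ satisfies
$$2n\|1-\operatorname{Re}M_s\|\le4\lambda^2s^2+o(s^2),\qquad n\|1-M_s\|\le2\lambda s+o(s). \tag{13}$$

Consider the identity
$$2(1-\operatorname{Re}M_s)=(W_sV_s-V_0)^*(W_sV_s-V_0)+V_s^*(1-W_s^*W_s)V_s. \tag{14}$$
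Both terms on the right are positive semidefinite, so both are $O(s^2)$. The first term, together with $V_s-V_0=O(s)$, gives $(W_s-1)V_0=O(s)$. By minimality, $C\mapsto\|CV_0\|$ is a norm on $L(E)$, so $W_s-1=O(s)$.

Pass to a sequence $s\to0$ along which $(W_s-1)/s$ converges to some $G$. Then
$$(1-W_s^*W_s)/s\to P:=-(G+G^*)\ge0.$$
The second term of (14) is $O(s^2)$, so $V_0^*PV_0=0$. Thus $P^{1/2}V_0=0$, and minimality gives $P=0$. Hence $G=ih$ with $h$ Hermitian, and the limiting connection preserves the inner product.

Along the same sequence,
$$(W_sV_s-V_0)/s\to\nabla^hV,\qquad (M_s-1)/s\to\beta_h.$$
By (13) and (14), $n\|\alpha_h\|\le4\lambda^2$ and $n\|\beta_h\|\le2\lambda$. So $\mu_n\le4\lambda^2$. Letting $4\lambda^2$ decrease to $J_n^{\rm par}$ completes the proof. ∎

**Remark.** Only the constant $16$ relies on [WLP]. The Fisher information of a tester is at most $\liminf_{s\to0}8s^{-2}\big(1-\sum_x\sqrt{p_0(x)p_s(x)}\big)$. So Proposition 6 with $M=V_0^*e^{ish}V_s$ gives $J_n^{\rm gen}\le8(n\|\alpha_h\|+4n^2\|\beta_h\|^2)$, and hence $J_n^{\rm gen}\le40\mu_n$.

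## 8. Scope

The constants are not optimized, and no claim is made about the circuit complexity of the final measurement. Theorem 1 determines the complexity at every fixed error, and it gives the optimal order of the worst-case cost of parallelization as $\varepsilon\to0$. It does not determine the Chernoff exponent of an individual pair of channels.
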